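\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp bounds for universal sampling discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi_N$ be a uniformly bounded Riesz system of $N$ functions on a probability space. We prove that for $0<p\le 2$ and $1\le v\le N$ the $L_p$ norms of all $v$-term combinations of $\Phi_N$ are discretized with relative error $\e$ by $O(\e^{-2}v\log(2v)\log(eN/v))$ random points. For fixed $\e$, $v\ge2$ and $N\ge v(\log 2v)^4$, this order cannot be improved by any choice of points: we construct an orthonormal system with values $\pm1$ for which every set of smaller order lies in the zero set of a nonzero $v$-term combination. For every $0<p<\infty$, $v\ge 2$ and $N\ge (v/\e)^{C(p)}$ we find the optimal number of points in all three parameters. It is of order $\e^{-2}v^{\max(1,p/2)}\log v\log N$. The upper bounds use partitions controlled by a uniformly convex functional. The lower bounds use independently rearranged copies of the Walsh system.
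\end{abstract}

{\it MSC classification:} Primary 65J05; Secondary 41A46, 42C10, 60E15, 94A12.

\section{Introduction}\label{I}

In sparse approximation the subspace that contains the approximant depends on the function being approximated. If the sample points are fixed in advance, they have to serve all the possible subspaces at once. This paper is about the number of points needed for that purpose. For the background and applications we refer to the survey \cite{DKT}.

Let $(\Omega,\mu)$ be a probability space and let $\Phi_N=\{\varphi_j\}_{j=1}^N$ be a system of measurable functions defined everywhere on $\Omega$. We write $\|f\|_p:=(\int|f|^p\,d\mu)^{1/p}$ for $0<p<\infty$, and $\|f\|_\infty:=\sup_\Omega|f|$. For $a\in\CC^N$ let $|a|_q$ be its $\ell_q$ norm. We call $a$ {\it $s$-sparse} if it has at most $s$ nonzero coordinates, and set
$$
f_a:=\sum_{j=1}^Na_j\varphi_j,\qquad \Sigma_s(\Phi_N):=\{f_a:\ a\ \text{is $s$-sparse}\}.
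$$

{\bf The problem of universal discretization.} Given $0<p<\infty$, $\e\in(0,1)$ and an integer $1\le v\le N$, find as few points $\xi^1,\dots,\xi^m\in\Omega$ as possible such that
\begin{equation}\label{UD}
(1-\e)\|f\|_p^p\le\frac1m\sum_{j=1}^m|f(\xi^j)|^p\le(1+\e)\|f\|_p^p,\qquad \forall f\in\Sigma_v(\Phi_N).
\end{equation}

We study this problem for systems that satisfy, with some $K\ge1$,
\begin{equation}\label{R}
\max_{j}\|\varphi_j\|_\infty\le1,\qquad |a|_2^2\le K\|f_a\|_2^2\quad\text{for all $2v$-sparse $a$}.
\end{equation}
For a real system it is enough to check \eqref{R} for real $a$. In particular, \eqref{R} holds with $K=R_1^{-2}$ for a {\it uniformly bounded Riesz basis}, that is, when $\|\varphi_j\|_\infty\le1$ and $R_1|a|_2\le\|f_a\|_2\le R_2|a|_2$ for all $a$. Our starting point is the following theorem of Dai and Temlyakov.

\begin{Theorem}\textnormal{\cite{DT}}\label{TDT}
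Let $1\le p\le2$ and let $\Phi_N$ be a uniformly bounded Riesz basis. Then \eqref{UD} holds with $\e=1/2$ for some set of
$m\le C(p,R_1,R_2)\,v(\log N)^2(\log 2v)^2$ points.
\end{Theorem}

For $p>2$ the bound $m\le C\e^{-7}v^{p/2}(\log N)^2$ was obtained in the same paper. Theorem \ref{TDT} was improved in \cite{DT2}, and then by Dai, Kosov and Murasko. To our knowledge, their estimate is the best one available for $1\le p<2$.

\begin{Theorem}\textnormal{\cite{DKM}}\label{TDKM}
Let $1\le p\le2$, $4\le v\le N$, $K\ge16$ and $\e\le1/2$. Assume that \eqref{R} holds for all $4v$-sparse vectors. Then $m$ independent points with distribution $\mu$ satisfy \eqref{UD} with probability at least $1/2$ if
$$
m\ge C(p)\,\e^{-2}\log(1/\e)\,Kv\,\log N\,\log v\,\log(Kv)\,\log\log(Kv).
$$
\end{Theorem}

In the case $v=N$ of a single subspace, Dai and Kosov \cite{DK} showed that $C(p)\e^{-2}KN\log(2N)$ random points suffice for $0<p\le2$.

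For $p=2$ and an orthonormal system, \eqref{UD} is the restricted isometry property of the sampling matrix. After the work in \cite{RV,Bou,HR,BDJR}, Burstein, Iosevich and Krause proved the following result, in fact for a class larger than $\Sigma_v(\Phi_N)$.

\begin{Theorem}\textnormal{\cite{BIK}}\label{TBIK}
Let $\Phi_N$ consist of the columns of an $N\times N$ real or complex Hadamard matrix, and let $p=2$, $\e<1/4$. Then a random set of $m$ rows satisfies \eqref{UD} with probability at least $1-C/N$ if
$$
C\e^{-5}v\log(2v/\e)\log(2eN/v)\le m\le N/2.
$$
\end{Theorem}

It is remarked in \cite{BIK} that $\e^{-5}$ can be replaced by $\e^{-2}\log(2/\e)$, and the sharp dependence on $\e$ is left open there.

Two kinds of lower bounds are known. Every matrix with the restricted isometry property has at least $cv\log(eN/v)$ rows (see \cite{FPRU}). For {\it random} rows of the Walsh matrix, $cv\log v\log(N/v)$ rows are necessary in a wide range of $v$ \cite{BLLMR}. The second bound says nothing about well chosen points. For a single subspace such points do save a logarithm over random ones (see \cite{LT} for $p=2$), so one might expect the answer to our problem to be $v\log N$. We show that this is false, and we find the right order. We begin with the upper bound.

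\begin{Theorem}\label{TU}
Let $0<p<\infty$, $1\le v\le N$ and $\e\in(0,1)$. Assume that $\Phi_N$ satisfies \eqref{R}, and put $Q:=(Kv)^{\max(1,p/2)}$. If
$$
m\ge C(p)\,\e^{-2}\,Q\,\log(2Kv)\,\log(eN/v),
$$
then independent points $\xi^1,\dots,\xi^m$ with distribution $\mu$ satisfy \eqref{UD} with probability at least $1-\exp(-\e^2m/(20Q))$. The constant $C(p)$ is bounded on compact subsets of $(0,\infty)$. In particular, it is absolute for $1\le p\le2$.
\end{Theorem}

Theorem \ref{TU} removes the factor $\log(1/\e)\log v\log\log(Kv)$ from Theorem \ref{TDKM} and replaces $\log N$ by $\log(eN/v)$. For $p=2$ it reduces the dependence on $\e$ in Theorem \ref{TBIK} to $\e^{-2}$. The next two theorems are lower bounds for {\it arbitrary} points. The systems in them satisfy \eqref{R} with $K=1$, and only real coefficients are used.

\begin{Theorem}\label{TL}
There is an absolute constant $c>0$ with the following property. For $v\ge2$ and $N\ge v(\log2v)^4$ there exists an orthonormal system $\Phi_N$ with values $\pm1$ such that any
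$$
m\le c\,v\log(2v)\log(eN/v)
$$
points of $\Omega$ are zeros of one and the same $f\in\Sigma_v(\Phi_N)$ with $\|f\|_2>0$. If $N$ is a power of two, then $\Phi_N$ can be taken to be the columns of an $N\times N$ Hadamard matrix.
\end{Theorem}

\begin{Theorem}\label{TE}
For $0<p<\infty$ there are $C(p),c(p)>0$ with the following property. For $v\ge2$, $0<\e\le1/2$ and $N\ge(v/\e)^{C(p)}$ there exists an orthonormal system $\Phi_N$ with values $\pm1$ such that, if points $\xi^j$ and weights $\lambda_j\ge0$ satisfy
\begin{equation}\label{WD}
\Bigl|\sum_{j=1}^m\lambda_j|f(\xi^j)|^p-\|f\|_p^p\Bigr|\le\e\|f\|_p^p,\qquad\forall f\in\Sigma_v(\Phi_N),
\end{equation}
then $m\ge c(p)\,\e^{-2}v^{\max(1,p/2)}\log(2v)\log N$.
\end{Theorem}

Let $m_p(v,N,K,\e)$ be the least $m$ such that every system satisfying \eqref{R} admits \eqref{UD} with at most $m$ points. The three theorems give the order of this quantity.

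\begin{Corollary}\label{Cor}
Let $v\ge2$. With constants depending only on $p$ and $K$,
$$
m_p(v,N,K,1/2)\asymp v\log(2v)\log(eN/v)
$$
for $0<p\le2$ and $N\ge v(\log2v)^4$, and
$$
m_p(v,N,K,\e)\asymp\e^{-2}v^{\max(1,p/2)}\log(2v)\log N
$$
for $0<p<\infty$, $0<\e\le1/2$ and $N\ge(v/\e)^{C(p)}$.
\end{Corollary}

For $p\le2$ and $N<v(\log2v)^4$ we show that Theorem \ref{TU} is still sharp for random points, but we do not determine the order for the best points.

The paper has the following structure. In Section \ref{X} we split a set of sparse functions into pieces of small oscillation, and we bound the cost of the splitting by the increase of a convex functional. In Section \ref{Y} we iterate this over all scales. Theorem \ref{TU} is deduced in Section \ref{Z}. Theorems \ref{TL} and \ref{TE} are proved in Sections \ref{L} and \ref{E}, which do not depend on the preceding ones. Section \ref{C} contains remarks on the range $N<v(\log 2v)^4$.

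Logarithms are natural unless a base is shown. The letters $C,c$ denote positive constants that may change from line to line and may depend only on $p$. In Sections \ref{X}--\ref{Z} every constant $C$ stays bounded when $p$ runs over a compact subset of $(0,\infty)$. The cardinality of a finite set $A$ is $|A|$.

\section{A weighted entropy bound at one scale}\label{X}

In this section and the next one, $\nu$ is a probability measure on $\Omega$ for which \eqref{R} holds, and all integral norms are taken with respect to $\nu$. We set
$$
\Lambda:=\log(eN/v)\ge1,\qquad Q:=(Kv)^{\max(1,p/2)},\qquad\delta:=(2Q)^{-5}.
$$
Note that $2Kv\delta\le1/2$. For an $s$-sparse $a$ with $s\le2v$, condition \eqref{R} gives
\begin{equation}\label{N2}
\|f_a\|_\infty^2\le s|a|_2^2\le Ks\|f_a\|_2^2.
\end{equation}
Using $\|f\|_2^2\le\|f\|_\infty^{2-p}\|f\|_p^p$ for $p\le2$ and $\|f\|_2\le\|f\|_p$ for $p\ge2$, we obtain
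\begin{equation}\label{Np}
\|f\|_\infty^p\le Q\|f\|_p^p,\qquad f\in\Sigma_v(\Phi_N).
\end{equation}

We first find a set of points that controls each sparse function outside a set of measure $\delta$. A crude bound on its size will be enough.

\begin{Lemma}\label{XL1}
There are points $z_1,\dots,z_n\in\Omega$ with $n\le4(2Q)^7\Lambda$ such that
$$
\nu\Bigl\{|h|>2\max_{i\le n}|h(z_i)|\Bigr\}\le\delta,\qquad\forall h\in\Sigma_{2v}(\Phi_N).
$$
\end{Lemma}

\begin{proof}
In the unit sphere of each coordinate subspace of $\CC^N$ of dimension $\min(2v,N)$ take a $(6\sqrt{Kv})^{-1}$-net, and let $\cN$ be the union of these nets. By the volume estimate we can arrange that
$$
\log|\cN|\le2v\Lambda+4v\log(13\sqrt{Kv})\le15Q^2\Lambda.
$$
For $b\in\cN$ let $t_b$ be the least $t\ge0$ with $\nu\{|f_b|>t\}\le\delta$. Then $\nu\{|f_b|\ge t_b\}\ge\delta$. Also $1/K\le\|f_b\|_2^2\le t_b^2+2v\delta$, so $t_b\ge(2K)^{-1/2}$.

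Let $n:=\lfloor\delta^{-1}\log|\cN|\rfloor+1\le4(2Q)^7\Lambda$. Since $|\cN|(1-\delta)^n<1$, a random choice gives points $z_1,\dots,z_n$ that meet all the sets $\{|f_b|\ge t_b\}$, $b\in\cN$.

By homogeneity we may assume that $h=f_a$ with $a$ a $2v$-sparse unit vector. By \eqref{N2} there is $b\in\cN$ with $\|h-f_b\|_\infty\le\sqrt{2v}/(6\sqrt{Kv})\le t_b/3$. Then $2\max_i|h(z_i)|\ge4t_b/3$, and $\{|h|>4t_b/3\}\subset\{|f_b|>t_b\}$.
\end{proof}

Let $q:=2\Lambda$ and $q':=q/(q-1)\in(1,2]$. Define
$$
\psi(a):=2qN^{2/q}|a|_{q'}^2,\qquad a\in\CC^N.
$$
By H\"older's inequality, $\|f_a\|_\infty\le N^{1/q}|a|_{q'}$ for all $a$. For $2v$-sparse $a$ we have $|a|_{q'}\le(2v)^{1/2-1/q}|a|_2$, and therefore
\begin{equation}\label{psi}
N^{1/q}|a|_{q'}\le\sqrt{2ev}\,|a|_2,\qquad\psi(a)\le8ev\Lambda|a|_2^2.
\end{equation}

We use the uniform convexity inequality (see \cite{BCL})
$$
\tfrac12\bigl(|x+x'|_{q'}^2+|x-x'|_{q'}^2\bigr)\ge|x|_{q'}^2+(q'-1)|x'|_{q'}^2,\qquad x,x'\in\CC^N.
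$$
Let $y\in\CC^N$, and suppose that $b$ minimizes $\psi(\cdot-y)$ on a convex set containing $a$. Take $x=(a+b)/2-y$ and $x'=(a-b)/2$. Since $|x|_{q'}\ge|b-y|_{q'}$ and $q'-1\ge1/q$, we get
\begin{equation}\label{gain}
\psi(a-y)-\psi(b-y)\ge N^{2/q}|a-b|_{q'}^2\ge\|f_a-f_b\|_\infty^2.
\end{equation}
For a finite nonempty set $A\subset\CC^N$ put
$$
\Psi_y(A):=\min\{\psi(b-y):\ b\in\conv A\}.
$$
Passing to a subset of $A$ does not decrease $\Psi_y$. Functionals of this type come from the theory of majorizing measures on uniformly convex sets (see \cite{Tal,GR}).

\begin{Lemma}\label{XL2}
Let $A$ be a finite nonempty set of $v$-sparse vectors, $y\in\CC^N$, $t>0$ and $\lambda:=12\log(2Q)$. There is a partition $\cB$ of $A$ into nonempty sets such that
\begin{equation}\label{osc}
\nu\{|f_a-f_b|>6t\}\le\delta\qquad\text{whenever }a,b\in B\in\cB,
\end{equation}
and
\begin{equation}\label{cost}
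\sum_{B\in\cB}\exp\Bigl(-\lambda t^{-2}\bigl(\Psi_y(B)-\Psi_y(A)\bigr)\Bigr)\le e^{\Lambda}.
\end{equation}
\end{Lemma}

\begin{proof}
Call $W(B):=\exp(-\lambda t^{-2}\Psi_y(B))$ the weight of $B$, and let $\kappa:=(1-4e^{-\lambda})^{-1}$. Fix $z\in\Omega$. We claim that every nonempty $B\subset A$ can be partitioned into sets of total weight at most $\kappa W(B)$, on each of which the values $f_a(z)$ differ by at most $3t$.

We argue by induction on $|B|$. Let $b\in\conv B$ attain the minimum in $\Psi_y(B)$. For $\zeta\in\{\pm1,\pm\mathrm i\}$ consider the condition
\begin{equation}\label{half}
\re\bigl(\zeta(f_a(z)-f_b(z))\bigr)\ge t.
\end{equation}
If $a\in B$ satisfies \eqref{half} for some $\zeta$, choose one such $\zeta$ and put $a$ into a set $B_\zeta$. Put the remaining vectors into $B_0$, and discard the empty sets. On $B_0$ the values $f_a(z)$ differ by at most $2\sqrt2\,t\le3t$, and $W(B_0)\le W(B)$.

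Condition \eqref{half} holds on all of $\conv B_\zeta$. Hence \eqref{gain} gives $\Psi_y(B_\zeta)\ge\Psi_y(B)+t^2$, that is, $W(B_\zeta)\le e^{-\lambda}W(B)$. In particular $B_\zeta\ne B$. This settles the case $|B|=1$ and lets us apply the induction hypothesis to each $B_\zeta$. The resulting partition of $B$ has total weight at most $(1+4\kappa e^{-\lambda})W(B)=\kappa W(B)$, which proves the claim.

Apply the claim to $A$ with $z=z_1$, then to all the resulting pieces with $z=z_2$, and so on through the points of Lemma \ref{XL1}. By that lemma the final partition satisfies \eqref{osc}. The sum in \eqref{cost} is at most
$$
\kappa^n\le\exp(8ne^{-\lambda})\le\exp\bigl(32(2Q)^{-5}\Lambda\bigr)\le e^\Lambda.
$$
\end{proof}

\section{A step from one scale to all scales}\label{Y}

For $p\ge2$ we charge the costs of all scales to one functional. The same principle, with relative entropy as the potential, underlies the proof of Theorem \ref{TBIK} in \cite{BIK}. For $p<2$ we apply the $L_2$ estimate to differences of nearby functions, as in \cite[Lemma 3.1]{DT}. Here this is done by moving the center $y$ about once in $1/(2-p)$ scales, and the center is chosen so that the costs remain summable.

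Let $T$ be a finite nonempty set of $v$-sparse vectors $a$ with $\|f_a\|_p\le1$. Let $J$ be the least integer with $2^J\ge8Q^{1/p}$, and let $p_*:=\min(p,2)$. Then
\begin{equation}\label{J}
3\le J\le C\log(2Q),\qquad2^{Jp}\le CQ,\qquad2^{J(p-p_*)}Kv\le CQ.
\end{equation}
If $\cA_j$ is a partition of $T$, then $A_j(a)$ denotes its cell containing $a$. The index $j$ below runs over all integers less than $J$, including the negative ones.

\begin{Theorem}\label{YT}
There are partitions $\cA_j$, $j<J$, of $T$ and numbers $\ell_j(A)\ge0$, $A\in\cA_j$, with the following properties.

{\rm(i)} If $a,b\in A\in\cA_j$, then
$$
\nu\{|f_a-f_b|>2^{j-2}\}\le\delta,\qquad|a-b|_2^2\le8K\min\bigl(4^j,2^{j(2-p_*)}\bigr).
$$

{\rm(ii)} $\sum_{j<J}\sum_{A\in\cA_j}e^{-\ell_j(A)}\le1$.

{\rm(iii)} $\sum_{j<J}2^{jp}\ell_j(A_j(a))\le CQ\Lambda\log(2Q)$ for every $a\in T$.
\end{Theorem}

\begin{proof}
For $a\in T$ put
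$$
\omega_j(a):=\int\min(|f_a|,2^j)^2\,d\nu\le\min\bigl(4^j,2^{j(2-p_*)}\bigr).
$$
Suppose that $a,b\in T$ satisfy the first inequality in (i), and let $h=f_a-f_b$. By \eqref{N2},
$$
\|h\|_2^2\le\int\min(|h|,2^j)^2d\nu+\delta\|h\|_\infty^2\le2\omega_j(a)+2\omega_j(b)+\tfrac12\|h\|_2^2.
$$
Hence
\begin{equation}\label{diam}
|a-b|_2^2\le4K\bigl(\omega_j(a)+\omega_j(b)\bigr).
\end{equation}
Thus the second inequality in (i) follows from the first one.

We define the set $\cR$ of scales at which the center is chosen. If $p\ge2$, let $\cR:=\{J\}$. If $p<2$, let $d:=\lceil1/(2-p)\rceil$, so that $1\le d(2-p)\le3$, and let $\cR:=\{J,J-d,J-2d,\dots\}$. For $j<J$ let $j^*$ be the least element of $\cR$ greater than $j$.

The partitions are built by successive refinement, starting from $\cA_J:=\{T\}$. By \eqref{Np}, the first inequality in (i) holds for $j=J$. Once $\cA_k$ with $k\in\cR$ has been built, choose in each of its cells a vector that minimizes $\omega_k$ on that cell. Denote by $y_k(a)$ the vector chosen in $A_k(a)$. By \eqref{psi}, \eqref{diam} and minimality,
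\begin{equation}\label{center}
\psi(a-y_k(a))\le CKv\Lambda\,\omega_k(a).
\end{equation}
Suppose that $\cA_{j+1}$ has been built. The vector $y=y_{j^*}(a)$ is the same for all $a$ in a cell of $\cA_{j+1}$. Split each cell by Lemma \ref{XL2} with this $y$ and with $t=t_j:=2^j/24$. This defines $\cA_j$, and (i) holds.

With $y=y_{j^*}(a)$ put
$$
\Delta_j(a):=\Psi_y(A_j(a))-\Psi_y(A_{j+1}(a))\ge0,
$$
and define
$$
\ell_j(A_j(a)):=\sum_{i=j}^{J-1}\bigl(\lambda t_i^{-2}\Delta_i(a)+2\Lambda\bigr).
$$
The right-hand side depends only on the cell $A_j(a)$. By \eqref{cost} and induction,
$\sum_{A\in\cA_j}e^{-\ell_j(A)}\le e^{-(J-j)\Lambda}$. Since $\Lambda\ge1$, this gives (ii).

To prove (iii), we change the order of summation and use \eqref{J}:
$$
\sum_{j<J}2^{jp}\ell_j(A_j(a))\le C\lambda S+CQ\Lambda,\qquad S:=\sum_{i<J}2^{i(p-2)}\Delta_i(a).
$$
It remains to show that $S\le CQ\Lambda$. We have $0\le\Psi_y(B)\le\psi(a-y)$ whenever $a\in B$. So telescoping and \eqref{center} give
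\begin{equation}\label{tel}
\sum_{i:\ i^*=k}\Delta_i(a)\le CKv\Lambda\,\omega_k(a),\qquad k\in\cR.
\end{equation}
If $p\ge2$, then $\omega_J(a)\le1$, and $S\le C2^{J(p-2)}Kv\Lambda\le CQ\Lambda$.

If $p<2$, then $Q=Kv$ and $2^{i(p-2)}\le8\cdot2^{i^*(p-2)}$. By \eqref{tel},
$$
S\le CQ\Lambda\int\sum_{k\in\cR}2^{k(p-2)}\min(|f_a|,2^k)^2\,d\nu.
$$
Since $2^{d(p-2)}\le1/2$, for every $u>0$ we have
$$
\sum_{k\in\cR}2^{k(p-2)}\min(u,2^k)^2\le\sum_{2^k\le u}2^{kp}+u^2\sum_{k\in\cR,\ 2^k>u}2^{k(p-2)}\le\Bigl(\frac1{1-2^{-p}}+2\Bigr)u^p.
$$
Therefore $S\le CQ\Lambda\|f_a\|_p^p\le CQ\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{TU}}\label{Z}

We need three standard facts on centered Gaussian processes $(X_a)$ with a finite index set (see \cite[Chapters 5 and 13]{BLM}).
\begin{itemize}
\item The Sudakov--Fernique inequality: if $\EE(X_a-X_b)^2\le\EE(X'_a-X'_b)^2$ for all $a,b$, then $\EE\max X_a\le\EE\max X'_a$.
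\item Dudley's bound: if $\EE X_a^2\le\sigma^2$ for all $a$, and $N(t)$ is the covering number of $\{X_a\}$ in $L_2(\PP)$ at radius $t$, then $\EE\max|X_a|\le C\int_0^\sigma\sqrt{\log(2N(t))}\,dt$.
\item Concentration: if $\EE X_a^2\le\sigma^2$ for all $a$, then $\max|X_a|$ exceeds its mean by more than $\sigma\sqrt{2u}$ with probability at most $e^{-u}$.
\end{itemize}

For points $x_1,\dots,x_m\in\Omega$ let $\mu_m$ be their empirical measure, and let
$$
\Gamma(F):=m^{-1/2}\sum_{k=1}^m\gamma_kF(x_k),
$$
where the $\gamma_k$ are independent standard Gaussian variables.

\begin{Lemma}\label{ZL}
Let $\nu$ and $T$ be as in Section \ref{Y}, and assume that $\mu_m\le2\nu$. Then
$$
\EE\max_{a\in T}\bigl|\Gamma(|f_a|^p)\bigr|\le C\sqrt{Q\Lambda\log(2Q)}.
$$
\end{Lemma}

\begin{proof}
For $z\in\CC$ put
$$
\phi_j(z):=\min(|z|,2^{j+1})^p-\min(|z|,2^j)^p.
$$
By \eqref{Np}, $|f_a|^p=\sum_{j<J}\phi_j(f_a)$ for $a\in T$. Fix $j<J$ and write $\tau:=2^j$. The function $\phi_j$ vanishes for $|z|\le\tau$, takes values in $[0,C\tau^p]$, and is Lipschitz with constant $C\tau^{p-1}$.

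Take the partitions from Theorem \ref{YT}. For a cell $A\in\cA_j$ fix $b\in A$, let $E:=\{|f_b|>3\tau/4\}$, and put
$$
\eta_j(A):=\tau^p(\nu(E)+\delta),\qquad Z_j(A):=\max_{a\in A}|\Gamma(\phi_j(f_a))|.
$$
By property (i), every $a\in A$ satisfies
\begin{equation}\label{EE}
\nu\bigl(\{|f_a|>\tau\}\setminus E\bigr)\le\delta,\qquad\nu(E)\le\nu\{|f_a|>\tau/2\}+\delta.
\end{equation}
We claim that
\begin{equation}\label{EZ}
\EE Z_j(A)\le C\sqrt{\eta_j(A)Q\Lambda}+C\tau^p\sqrt{\Lambda/Q}.
\end{equation}
The two terms correspond to $E$ and to its complement.

First, let $X_a:=\Gamma(\one_E\phi_j(f_a))$, $a\in A$. By symmetry, $\EE\max|X_a|\le\EE|X_b|+2\EE\max X_a$. By \eqref{J}, $\EE|X_b|\le C\tau^p\sqrt{\nu(E)}\le C\sqrt{\eta_j(A)Q}$. Let $(\gamma_k')$ be an independent copy of $(\gamma_k)$, and define a random vector $U\in\CC^N$ by
$$
U_l:=m^{-1/2}\sum_{k=1}^m(\gamma_k+\mathrm i\gamma_k')\one_E(x_k)\varphi_l(x_k).
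$$
Since $\phi_j$ is Lipschitz, the increments of $X_a$ are dominated in $L_2(\PP)$ by those of $X_a':=C\tau^{p-1}\re\sum_l(a_l-b_l)U_l$. Each $U_l$ is Gaussian with $\EE|U_l|^2\le4\nu(E)$, so $\EE|U|_q\le CN^{1/q}\sqrt{q\nu(E)}$. The Sudakov--Fernique and H\"older inequalities, together with \eqref{psi} and (i), give
$$
\EE\max_{a\in A}X_a\le C\tau^{p-1}\sqrt{v\Lambda\nu(E)}\,\max_{a\in A}|a-b|_2\le C\sqrt{\tau^p\nu(E)\cdot\tau^{p-p_*}Kv\Lambda}.
$$
By \eqref{J}, this is at most $C\sqrt{\eta_j(A)Q\Lambda}$.

Second, consider the functions $F_a:=\one_{\Omega\setminus E}\,\phi_j(f_a)$, $a\in A$. By \eqref{EE}, their norms in $L_2(\mu_m)$ are at most $C\tau^p\sqrt\delta$. The set $A$ has $\ell_2$ diameter at most $\sqrt{8K}\,\tau$, and it is covered by $\binom Nv\le e^{v\Lambda}$ coordinate subspaces of real dimension $2v$. On each of them the map $a\mapsto F_a$ is Lipschitz from $\ell_2$ to the uniform norm, with constant $C\tau^{p-1}\sqrt v$. So the logarithm of the covering number of $\{F_a\}$ at radius $\tau^pt$ is at most
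$$
v\Lambda+2v\log\bigl(1+C\sqrt{Kv}/t\bigr)\le Q\Lambda+CQ^{3/2}/t.
$$
Dudley's bound and the choice $\delta=(2Q)^{-5}$ yield
$$
\EE\max_{a\in A}|\Gamma(F_a)|\le C\tau^p\bigl(\sqrt{\delta Q\Lambda}+Q^{3/4}\delta^{1/4}\bigr)\le C\tau^p\sqrt{\Lambda/Q}.
$$
This proves \eqref{EZ}.

By \eqref{EE}, the variance of $\Gamma(\phi_j(f_a))$ is at most $C\tau^p\eta_j(A)$ for $a\in A$. Let $u>0$. By concentration and property (ii), with probability at least $1-e^{-u}$ we have
\begin{equation}\label{conc}
Z_j(A)\le\EE Z_j(A)+C\sqrt{\eta_j(A)\,2^{jp}(\ell_j(A)+u)}\qquad\forall j<J,\ \forall A\in\cA_j.
\end{equation}
Fix $a\in T$ and write $\eta_j:=\eta_j(A_j(a))$. By \eqref{EE}, $\eta_j\le2^{jp}(\nu\{|f_a|>2^{j-1}\}+2\delta)$. Hence
$$
\sum_{j<J}\eta_j\le C(\|f_a\|_p^p+Q\delta)\le C,\qquad
\sum_{j<J}\sqrt{\eta_j}\le C\sum_{j<0}2^{jp/2}+C\sqrt J\le C\sqrt{\log(2Q)}.
$$
We sum \eqref{conc} over the cells $A_j(a)$. For the first terms we use \eqref{EZ}, and for the second terms we use the Cauchy--Schwarz inequality and property (iii). On the event \eqref{conc} this gives
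$$
\max_{a\in T}|\Gamma(|f_a|^p)|\le C\sqrt{Q\Lambda\log(2Q)}+C\sqrt{Qu}.
$$
Integration of this tail estimate completes the proof.
\end{proof}

We can now prove Theorem \ref{TU}. Let $\mu_m$ and $\Gamma$ correspond to the random points $\xi^1,\dots,\xi^m$. Put $\mathcal F:=\{f\in\Sigma_v(\Phi_N):\int|f|^pd\mu\le1\}$ and
$$
Y:=\sup_{f\in\mathcal F}\Bigl|\int|f|^pd\mu_m-\int|f|^pd\mu\Bigr|.
$$
Suprema over $\mathcal F$ can be taken over a countable dense set of coefficient vectors. By \eqref{Np} for the measure $\mu$, we have $|f|^p\le Q$ and $\int|f|^{2p}d\mu\le Q$ on $\mathcal F$. In particular, $Y\le Q$.

Condition on the points and let $\nu:=(\mu+\mu_m)/2$. (An auxiliary sample plays a similar role in \cite{DK}.) Condition \eqref{R} holds for $\nu$ with $2K$ in place of $K$, which changes $Q$ by a constant factor. Also $\mu_m\le2\nu$, and $\int|f|^pd\nu\le1+Y$ on $\mathcal F$. The bound in Lemma \ref{ZL} does not depend on $T$, so by homogeneity
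$$
\EE_\gamma\sup_{f\in\mathcal F}|\Gamma(|f|^p)|\le C(1+Y)\sqrt{Q\Lambda\log(2Q)}.
$$
Gaussian symmetrization now gives
$$
\EE Y\le\sqrt{\frac{2\pi}m}\,\EE\sup_{f\in\mathcal F}|\Gamma(|f|^p)|\le C(1+\EE Y)\sqrt{\frac{Q\Lambda\log(2Q)}m}.
$$
Since $\log(2Q)\le C\log(2Kv)$, the assumption on $m$ with a large enough $C(p)$ implies $\EE Y\le\e/2$.

Finally, we apply Bousquet's form of Talagrand's inequality \cite[Theorem 12.5]{BLM} to the functions $\pm(|f|^p-\int|f|^pd\mu)$, $f\in\mathcal F$. Their uniform norms and variances are at most $Q$, so it reads
$$
\PP\{Y\ge\EE Y+t\}\le\exp\Bigl(-\frac{mt^2}{2Q(1+2\EE Y+t/3)}\Bigr).
$$
With $t=\e/2$ we get $\PP\{Y\ge\e\}\le\exp(-\e^2m/(20Q))$. Theorem \ref{TU} is proved.

\section{Proof of Theorem \ref{TL}}\label{L}

It was shown in \cite{BLLMR}, by a second moment argument, that a small random subset of $\FF_2^n$ misses a large subspace, whose indicator is sparse in the Walsh system. We turn this obstruction for random sets into one for all sets. To do so we combine many randomly rearranged copies of the Walsh system into one orthonormal system. A fixed set looks random in each copy, and the copies are independent. This makes a union bound over all sets possible, in the spirit of the lower bound for $\e$-nets in \cite{KPW}.

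Let $k,r\ge1$ be integers, $G:=\FF_2^{k+r}$ and $M:=|G|=2^{k+r}$. Let $\cV$ be the family of all affine subspaces of $G$ of dimension $r$.

{\bf The system.} Suppose that permutations $\pi_1,\dots,\pi_L$ of $G$ and an integer $N\ge LM$ are given. Let $L'$ be the least power of two with $L'M\ge N$. Let $\pi_l$ be the identity for $L<l\le L'$, and let $(H_{ly})$ be a real Hadamard matrix of order $L'$. On $\Omega:=G\times\{1,\dots,L'\}$ with the uniform measure define
\begin{equation}\label{sys}
\varphi_{l,\chi}(x,y):=H_{ly}\,\chi(\pi_l(x)),
\end{equation}
where $1\le l\le L'$ and $\chi$ is a character of $G$. Summation in $y$ shows that functions with different $l$ are orthogonal. Summation in $x$ does the same for equal $l$ and different $\chi$. So \eqref{sys} is an orthonormal basis with values $\pm1$. Let $\Phi_N$ consist of $N$ of these functions, including all those with $l\le L$. If $N$ is a power of two, then $\Phi_N$ is the whole basis, and its values form a Hadamard matrix.

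Let $V=u+V_0\in\cV$, where $V_0$ is a linear subspace. Denote by $V_0^\perp$ the group of the $2^k$ characters equal to $1$ on $V_0$. For $l\le L$ we have
\begin{equation}\label{ind}
H_{ly}\one_V(\pi_l(x))=2^{-k}\sum_{\chi\in V_0^\perp}\chi(u)\varphi_{l,\chi}(x,y)\in\Sigma_{2^k}(\Phi_N).
\end{equation}

\begin{Lemma}\label{LL}
Let $V,V'$ be independent and uniformly distributed in $\cV$, and let $0\le\beta\le kr2^{-r-2}$. Then
$$
\EE\bigl[2^{\beta|V\cap V'|}\one_{\{V\cap V'\ne\emptyset\}}\bigr]\le4(1+2^\beta)\,2^{r-k}.
$$
\end{Lemma}

\begin{proof}
A nonempty intersection has dimension $r-i$ with $0\le i\le\min(k,r)$. Let $P_i$ be the probability of this dimension. The Gaussian binomial coefficients satisfy $\binom ri_2\le4\cdot2^{i(r-i)}$, so $V$ has at most $4\cdot2^{i(r-i+1)}$ affine subspaces of dimension $r-i$. Each of them lies in $V'$ with probability
$$
2^{-k}\prod_{t=0}^{r-i-1}\frac{2^r-2^t}{M-2^t}\le2^{-k(r-i+1)}.
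$$
Therefore $P_i\le4\cdot2^{i-k}\,2^{-(k-i)(r-i)}$. We have to estimate $\sum_iP_i2^{\beta2^{r-i}}$.

For $i<\min(k,r)$,
$$
(k-i)(r-i)\ge\frac{kr}{(i+1)^2}\ge kr2^{-i-2}\ge\beta2^{r-i}.
$$
These terms contribute at most $\sum_{i<r}4\cdot2^{i-k}\le4\cdot2^{r-k}$. If $r\le k$, the last term $i=r$ is at most $4\cdot2^{r-k}2^\beta$. If $k<r$, the last term $i=k$ is at most $2^{kr2^{-k-2}}\le2^{r-k}$, because $r\le(k+1)(r-k)$ and $k(k+1)\le2^{k+2}$.
\end{proof}

Call a subset of $G$ {\it blocking} if it meets every $V\in\cV$. Let $S_\rho$ be the random set that contains each point of $G$ independently with probability $\rho$. Let $X$ be the number of $V\in\cV$ disjoint from $S_\rho$. Janson's inequality \cite[Theorem 2.14]{JLR} states that
$$
\PP\{X=0\}\le\exp\Bigl(-\frac{(\EE X)^2}{2\overline\Delta}\Bigr),\qquad\overline\Delta:=\sum_{V\cap V'\ne\emptyset}(1-\rho)^{|V\cup V'|},
$$
where the sum is over ordered pairs, including those with $V=V'$. Here
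$$
\overline\Delta/(\EE X)^2=\EE\bigl[(1-\rho)^{-|V\cap V'|}\one_{\{V\cap V'\ne\emptyset\}}\bigr].
$$
So for $\beta$ as in Lemma \ref{LL} and $1-\rho\ge2^{-\beta}$,
\begin{equation}\label{Jan}
\PP\{S_\rho\text{ is blocking}\}\le\exp\Bigl(-\frac{2^{k-r}}{8(1+2^\beta)}\Bigr).
\end{equation}

\begin{Lemma}\label{LP}
Let $k\ge8$, $r\ge1$, $\beta:=\min(1,kr2^{-r-2})$ and $L:=2^{2r+5}$. There are permutations $\pi_1,\dots,\pi_L$ of $G$ such that for every $S\subset G$ with $|S|\le\beta M/4$, at least one of the sets $\pi_l(S)$ is not blocking.
\end{Lemma}

\begin{proof}
Let $m_0:=\lfloor\beta M/4\rfloor$, and let $P$ be the probability that a uniformly random $m_0$-element subset of $G$ is blocking. Take $\rho:=\beta/2\le1/2$, so that $1-\rho\ge4^{-\rho}=2^{-\beta}$. Since $\beta2^r\ge r$, Chernoff's bound gives
$$
\PP\{|S_\rho|<m_0\}\le e^{-\rho M/8}\le\exp(-r2^{k-4})\le2^{-r}.
$$
Supersets of blocking sets are blocking, so \eqref{Jan} implies $(1-2^{-r})P\le\exp(-2^{k-r}/24)$. As $k\ge8$,
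$$
P\le\exp\bigl(2^{1-r}-2^{k-r}/24\bigr)\le\exp(-2^{k-r}/32).
$$
Choose $\pi_1,\dots,\pi_L$ independently and uniformly. For a fixed $S$ with $|S|=m_0$, all the sets $\pi_l(S)$ are blocking with probability $P^L\le e^{-M}$. There are at most $2^M$ such sets $S$, so some choice of the permutations works for all of them, and hence for their subsets.
\end{proof}

We now prove Theorem \ref{TL}. If $2\le v<256$, take $N$ Walsh functions. On any $m<\log_2N$ points two of them coincide, and their difference is the required $f$. This covers such $v$ when $c$ is small enough.

Let $v\ge256$. Put $k:=\lfloor\log_2v\rfloor\ge8$, and let $r$ be the largest integer with $2^{k+3r+5}\le N$. Since $N/v\ge(\log512)^4>2^8$, we have $r\ge1$. By maximality,
$$
2^{3r+8}>N/v\ge(\log2v)^4.
$$
Hence $r\ge c\log(eN/v)$ and $2^r=2^{3r/4}2^{r/4}\ge ckr$. With $\beta$ and $L$ from Lemma \ref{LP} we get $LM\le N$ and
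$$
\beta M/4=2^{k-2}\min(2^r,kr/4)\ge c\,v\log(2v)\log(eN/v).
$$
Build $\Phi_N$ from the permutations of Lemma \ref{LP}. Given $m\le\beta M/4$ points of $\Omega$, let $S$ be their projection to $G$. There are $l\le L$ and $V\in\cV$ with $\pi_l(S)\cap V=\emptyset$. The function \eqref{ind} is nonzero, belongs to $\Sigma_v(\Phi_N)$, and vanishes at all the given points. Theorem \ref{TL} is proved.

\section{A refined version of the lower bound}\label{E}

Here we prove Theorem \ref{TE}. We keep the notation of Section \ref{L} and put $\alpha:=2^{-k}$. Instead of a subspace that contains no sample points, we look for one that carries too little weight.

\begin{Lemma}\label{EL}
Let $0<\e\le1/2$, $1\le k\le r$ and $m_0:=\lfloor\e^{-2}2^kkr/600\rfloor$. Assume that $M\ge64$ and $\e M\ge2m_0^2+1$, and let $L:=M^5$. There are permutations $\pi_1,\dots,\pi_L$ of $G$ with the following property. For every nonnegative measure $w$ on $G$ with at most $m_0$ atoms and $w(G)\le1+\e$, there are $l\le L$ and $V\in\cV$ such that
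\begin{equation}\label{light}
w(\pi_l^{-1}V)<(1-\tfrac32\e)\alpha.
\end{equation}
\end{Lemma}

\begin{proof}
Round the masses of the atoms up to multiples of $\e/M$. This shows that it suffices to treat the family $\cW$ of measures with at most $m_0$ atoms, with masses in $(\e/M)\mathbb Z$, and with $w(G)\le1+2\e$. Since $\e\ge1/M$, we have $|\cW|\le(1+2M/\e)^M\le(3M^2)^M$.

Fix $w\in\cW$ with atoms $x_1,\dots,x_s$, $s\le m_0$. Let $P$ be the uniform distribution on $G^s$. Let $\mathcal E$ be the set of $(z_1,\dots,z_s)\in G^s$ with distinct entries such that
\begin{equation}\label{ev}
\sum_{i=1}^sw(\{x_i\})\one_V(z_i)<(1-\tfrac32\e)\alpha
\end{equation}
for some $V\in\cV$. We bound $P(\mathcal E)$ from below by a change of measure. Let $\theta:=\min(1,5\e)$ and
$$
d_V(z):=1-\theta\,\frac{\one_V(z)-\alpha}{1-\alpha},\qquad D(z_1,\dots,z_s):=\frac1{|\cV|}\sum_{V\in\cV}\prod_{i=1}^sd_V(z_i).
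$$
Then $d_V$ is a probability density with respect to the uniform distribution on $G$, and $0\le d_V\le2$.

Fix $V$ and let the $z_i$ be independent with density $d_V$. The left-hand side of \eqref{ev} has mean at most $(1-\theta)(1+2\e)\alpha\le(1-\frac32\e)^2\alpha$. By Markov's inequality, \eqref{ev} holds with probability at least $\frac32\e$. Two of the $z_i$ coincide with probability at most $m_0^2/M\le\e/2$. Averaging over $V$ gives $\int_{\mathcal E}D\,dP\ge\e$.

On the other hand,
$$
\frac1M\sum_{z\in G}d_V(z)d_{V'}(z)=1+\theta^2\,\frac{|V\cap V'|/M-\alpha^2}{(1-\alpha)^2}\le\exp\Bigl(\frac{100\e^2|V\cap V'|}M\Bigr).
$$
Let $\beta:=kr2^{-r-2}$. Then $\beta\le1$ because $k\le r$, and $100\e^2m_0/M\le\beta\log2$. Lemma \ref{LL} gives
$$
\int D^2dP\le\EE\,2^{\beta|V\cap V'|}\le1+12\cdot2^{r-k}\le4M.
$$
By the Cauchy--Schwarz inequality, $P(\mathcal E)\ge\e^2/(4M)\ge1/(4M^3)$.

For a uniformly random permutation $\pi$, the law of $(\pi(x_1),\dots,\pi(x_s))$ is $P$ conditioned on the entries being distinct. So $\pi$ satisfies \eqref{light} for some $V$ with probability at least $1/(4M^3)$. For $L$ independent permutations, the probability that the conclusion fails for some $w\in\cW$ is at most $(3M^2)^Me^{-M^2/4}$. This is less than $1$ for $M\ge64$.
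\end{proof}

\begin{proof}[Proof of Theorem \ref{TE}]
Let $k$ be the largest integer with
$$
2^k\le\max\bigl\{v,\tfrac15(v/p)^{p/2}\bigr\}.
$$
For $p\le2$ the maximum equals $v$. In all cases $k\ge1$, $k\ge c\log(2v)$ and $2^k\asymp v^{\max(1,p/2)}$. Define $r$ by $k+r=\lfloor\frac16\log_2N\rfloor$, so that $M^6\le N$. We have $m_0\le\e^{-2}2^k(\log_2M)^2$ and $v/\e\ge4$. Hence all assumptions of Lemma \ref{EL} hold if $N\ge(v/\e)^{C(p)}$ with $C(p)$ large enough. In particular $r\ge k$, so $r\ge c\log N$. Build $\Phi_N$ by \eqref{sys} from the permutations of Lemma \ref{EL}.

Assume \eqref{WD}. Let $w$ be the projection to $G$ of the measure that gives mass $\lambda_j$ to $\xi^j$. Applying \eqref{WD} to one element of $\Phi_N$, we get $w(G)\le1+\e$. We claim that
\begin{equation}\label{heavy}
w(\pi_l^{-1}V)\ge(1-\tfrac32\e)\alpha\qquad\text{for all }l\le L,\ V\in\cV.
\end{equation}
If $2^k\le v$, this follows from \eqref{WD} applied to the function \eqref{ind}.

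If $2^k>v$, then $p>2$ and $(p/v)^{p/2}\le\alpha/5$. Write $V=u+V_0$, choose $\chi_1,\dots,\chi_v$ independently and uniformly in $V_0^\perp$, and put
$$
f:=\sum_{i=1}^v\chi_i(u)\varphi_{l,\chi_i}\in\Sigma_v(\Phi_N).
$$
If $\pi_l(x)\in V$, then $|f(x,y)|=v$. Otherwise $f(x,y)$ is a sum of $v$ independent random signs. By Khintchine's inequality, the $p$-th absolute moment $B$ of such a sum satisfies $B\le(pv)^{p/2}\le\alpha v^p/5$. Thus
$$
\EE|f(x,y)|^p=(v^p-B)\bigl(\kappa+\one_V(\pi_l(x))\bigr),\qquad\kappa:=\frac B{v^p-B}\le\frac\alpha4.
$$
Taking the expectation in the lower inequality of \eqref{WD}, we obtain
$$
\kappa w(G)+w(\pi_l^{-1}V)\ge(1-\e)(\kappa+\alpha).
$$
Hence $w(\pi_l^{-1}V)\ge(1-\e)\alpha-2\e\kappa$, which gives \eqref{heavy}.

By \eqref{heavy} and Lemma \ref{EL}, $w$ has more than $m_0$ atoms. Therefore
$$
m>\e^{-2}2^kkr/600\ge c\,\e^{-2}v^{\max(1,p/2)}\log(2v)\log N.
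$$
\end{proof}

\section{Concluding remarks on the case $N<v(\log2v)^4$}\label{C}

Let $0<p\le2$ and let $\e$ and $K$ be fixed. We comment on the range $v\le N<v(\log2v)^4$, which Theorem \ref{TL} does not cover. Here we may assume that $v$ is large. Put $k:=\lfloor\log_2v\rfloor-1$, and let $r\ge1$ be the largest integer with $M=2^{k+r}\le N$. Then $r\asymp\log(eN/v)$ and $r\le C\log k$. Take the system \eqref{sys} with $L=1$ and $\pi_1$ the identity. By \eqref{ind}, inequality \eqref{UD} fails unless the projection of the points to $G$ is blocking.

\begin{enumerate}
\item For independent random points, Theorem \ref{TU} is sharp in this range too. Let $\beta:=kr2^{-r-2}\le k/8$. A Poisson number of independent uniform points of $G$, with mean $\beta M\log2$, forms the set $S_\rho$ with $1-\rho=2^{-\beta}$. By \eqref{Jan}, this set is blocking with probability at most $\exp(-2^{7k/8-r}/16)$, which tends to $0$ as $v\to\infty$. The Poisson variable exceeds $\beta M/2$ with probability tending to $1$. So $m$ independent points fail with probability tending to $1$ whenever
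$$
m\le\beta M/2\asymp v\log(2v)\log(eN/v).
$$
Together with Theorem \ref{TL}, this shows that $v\log(2v)\log(eN/v)$ is the right order for random points for all $2\le v\le N$.

\item For arbitrary points, the classical cube argument gives the lower bound $c\min(N,v\log2v)$. Let $S\subset G$ and $|S|\le\frac12\min(M,k2^k)$. By $r$ applications of the Cauchy--Schwarz inequality, the image of a uniformly random affine map $\FF_2^r\to G$ misses $S$ with probability at least
$$
(1-|S|/M)^{2^r}\ge4^{-|S|2^{-k}}\ge2^{-k}.
$$
The map fails to be injective with probability less than $2^{-k}$. Hence $S$ is not blocking.

For $v\log2v\le N<v(\log2v)^4$ this bound differs from Theorem \ref{TU} by a factor $O(\log\log v)$, and we do not know the right order. For $N$ much smaller than $v\log v$, the bound of Theorem \ref{TU} is much larger than $N$. There it is better to discretize the whole span of $\Phi_N$ by nonrandom points (see \cite{LT} for $p=2$ and the recent preprint \cite{Lin} for $0<p\le2$).
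\end{enumerate}

\end{document}
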